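\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Elementary counting and expansion]
{Elementary counting and the expansion of $x+y^2$ in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short counting proof is given of the theorem of Hart, Li and Shen
(\cite{HLS}) that $|\{a+b^2:a,b\in A\}|\geq C|A|^{147/146}$ for every
$A\subset\mathbb F_p$ with $|A|\leq p^{1/2}$. The only tools are the
Cauchy-Schwarz and Pl\"unnecke-Ruzsa inequalities, and the resulting
lower bound is $\frac13|A|^{15/14}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $A$ be a non-empty subset of $\mathbb F_p$. Put
$A^2=\{a^2:a\in A\}$, so that
$$A+A^2=\{x+y^2:x,y\in A\}.$$
The polynomial $x+y^2$ is an expander, in the sense that this set
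exceeds $A$ in size by a power of $|A|$ unless $A$ is already very
large. (Below, $X\gtrsim Y$ stands for $X\geq CY$ with an absolute
constant $C>0$.)

For $|A|\leq p^{1/2}$, bounds with an unspecified exponent are due to
Pudl\'ak and to Croot (see \cite[Section 3]{HLS}). Hart, Li and Shen
(\cite[Theorem 3.1]{HLS}) obtained the explicit estimate
\begin{equation}\label{HLSbound}
|A+A^2|\gtrsim|A|^{147/146}.
\end{equation}
Their proof combines a Balog-Szemer\'edi-Gowers type theorem
(\cite{BG}), a sum-product estimate (\cite{Li}) and the
Pl\"unnecke-Ruzsa inequality. Bukh and Tsimerman (\cite{BT}) treated
quadratic polynomials with the same three ingredients, and reached
higher degrees by differencing.

Larger exponents have come from incidence geometry. Pham, Vinh and de
Zeeuw (\cite{PVZ}) obtained $6/5$ from Rudnev's point-plane theorem
(\cite{Rud}). Recently Lewko (\cite{Lew}) and, independently, Miao and
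Xie (\cite{MX}) proved the Szemer\'edi-Trotter estimate in
$\mathbb F_p^2$ by the polynomial method, and a two-page proof is now
available (\cite{Two}). With this estimate the argument of Elekes,
Nathanson and Ruzsa (\cite{ENR}) gives
$$|A+A^2|\gtrsim\min(|A|^{5/4},|A|^{1/2}p^{1/2});$$
see Zhi (\cite{Zhi}), where the exponent is also raised to $49/38-o(1)$
for $|A|\leq p^{1/2}$.

Each of these routes to an explicit exponent passes through a
sum-product or an incidence theorem. The purpose of this paper is to
show that \eqref{HLSbound} needs neither. We count points of $A\times A$
on lines directly, with one use of Cauchy-Schwarz and the identity
$(y+u)^2-y^2=2uy+u^2$. There is no auxiliary polynomial, no
Balog-Szemer\'edi-Gowers step and no dyadic decomposition. The exponent
$15/14$ that comes out is better than \eqref{HLSbound}, though smaller
than those quoted from incidence theory.

Several of the ideas have been used before. Passing from a slope $\xi$
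to $\xi+1$, and averaging over all slopes, are devices from the
sum-product arguments of Bourgain, Katz and Tao (\cite{BKT}) and of
Glibichuk and Konyagin (\cite{GK}); see also \cite{Gar,KS}. Differencing
a polynomial along a popular difference appears in \cite{BT}, and the
final use of the Pl\"unnecke-Ruzsa inequality is as in \cite{HLS}. What
keeps the present argument short is that the step from $\xi$ to $\xi+1$
returns exactly the hypothesis it started from, so it can be repeated
$p$ times without loss.

\section{On the size of $A+A^2$}

We prove the following estimate, which contains \eqref{HLSbound} and
applies to sets of every size.

\begin{theorem}\label{main}
Let $p$ be prime and $A\subset\mathbb F_p$ be non-empty. Then
$$|A+A^2|\geq\frac13\,|A|\,\min\Big(|A|,\frac{p}{|A|}\Big)^{1/14}.$$
In particular, $|A+A^2|\geq\frac13|A|^{15/14}$ whenever
$|A|\leq p^{1/2}$.
\end{theorem}

The theorem follows from two inequalities. One is the standard
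Pl\"unnecke-Ruzsa inequality, whose short proof is reproduced in Remark
\ref{petridis}. Here $sY$ is the $s$-fold sumset of $Y$, with
$0Y=\{0\}$.

\begin{theorem}[Pl\"unnecke-Ruzsa \cite{Ruz,Pet}]\label{PR}
Let $X,Y$ be finite non-empty subsets of an abelian group with
$|X+Y|\leq K|X|$. Then $|sY-tY|\leq K^{s+t}|X|$ for all integers
$s,t\geq0$.
\end{theorem}

The other is the heart of the matter, and we prove it from scratch.

\begin{theorem}\label{key}
Let $p$ be prime and $A\subset\mathbb F_p$ be non-empty. Then
$$|A+A|^2\,|A+A+A|^2\,|A^2+A^2-A^2-A^2|\geq\tfrac14|A|^4\min(|A|^2,p).$$
\end{theorem}

\begin{proof}
Denote $n=|A|$, $P=A\times A$, $T=A^2+A^2-A^2-A^2$ and
$$L=\frac{2\,|A+A|\,|A+A+A|}{n^2},\qquad k=\frac{n^2}{L|T|}.$$
We have to show that $L^2|T|\geq\min(n^2,p)$. Since $L\geq2$, this is
clear for $p=2$. So we may assume that $p$ is odd and that $L^2|T|<n^2$,
that is, $k>L$. For $w\in\mathbb F_p^2$ let
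$$r(w)=|\{q\in P:q+w\in P\}|.$$
Then $\sum_wr(w)=n^4$, and $r(u,v)=r(v,u)$ by the symmetry of $P$.

Call $\xi\in\mathbb F_p$ \emph{rich} if some line of slope $\xi$
contains at least $k$ points of $P$. Since $|T|\geq|A^2|\geq n/2$ we have
$k\leq n$, so $0$ is rich. Suppose that $\xi$ is rich. We claim that
$\eta=\xi+1$ is rich as well.

Apply the map $(x,y)\mapsto(x,x+y)$ to the points of $P$ on such a line
of slope $\xi$. This gives a set $Z\subset A\times(A+A)$ of $m\geq k$
points on a line of slope $\eta$. The $m$ translates $z+P$, $z\in Z$,
all lie in $(A+A)\times(A+A+A)$, a set of size $Ln^2/2$. By
Cauchy-Schwarz,
$$\sum_{z,z'\in Z}r(z-z')
=\sum_{q}\Big(\sum_{z\in Z}1_{z+P}(q)\Big)^2
\geq\frac{(mn^2)^2}{Ln^2/2}=\frac{2m^2n^2}{L}.$$
Hence $\sum_{z\in Z}r(z-z')\geq2mn^2/L$ for some $z'\in Z$. The term
$z=z'$ equals $n^2$, which is less than $mn^2/L$ because $m\geq k>L$.
Therefore
\begin{equation}\label{overlap}
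\sum_{z\in Z\setminus\{z'\}}r(z-z')\geq\frac{mn^2}{L}.
\end{equation}
The vectors $z-z'$ in this sum are distinct and have the form
$(u,\eta u)$ with $u\neq0$. There are fewer than $m$ of them, so one of
them satisfies
$$r(\eta u,u)=r(u,\eta u)\geq n^2/L.$$
Thus at least $n^2/L$ points $(x,y)\in P$ have $(x+\eta u,y+u)\in P$.
For each of these points,
$$2u(y-\eta x)+(1-\eta^2)u^2=(y+u)^2+x^2-y^2-(x+\eta u)^2\in T.$$
As $2u\neq0$, the function $y-\eta x$ takes at most $|T|$ values on these
points, so it takes some value at least $n^2/(L|T|)=k$ times. This proves
the claim.

Since $p$ is prime, every slope is rich. Consequently \eqref{overlap} is
available for every $\eta\in\mathbb F_p$, and summing over $\eta$ yields
$$n^4\geq\sum_{\eta\in\mathbb F_p}\sum_{u\neq0}r(u,\eta u)
\geq p\cdot\frac{kn^2}{L}=\frac{p\,n^4}{L^2|T|}.$$
Hence $L^2|T|\geq p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
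Denote $n=|A|$ and $K=|A+A^2|/|A^2|$. Since $|A^2|\leq n$, Theorem
\ref{PR} applies with this $K$ both to $(X,Y)=(A^2,A)$ and to
$(X,Y)=(A,A^2)$. It gives
\begin{align*}
|A+A|&\leq K^2n,\\
|A+A+A|&\leq K^3n,\\
|A^2+A^2-A^2-A^2|&\leq K^4n.
\end{align*}
By Theorem \ref{key} we get $K^{14}\geq\frac14\min(n,p/n)$. Finally,
$|A+A^2|\geq Kn/2$ and $2\cdot4^{1/14}<3$.
\end{proof}

\begin{remark}
Theorem \ref{key} is sharp, apart from the constant, for every size of
$A$. If $A=\{1,\dots,n\}$ with $n\leq p$, then the three sets on its left
side have at most $2n$, $3n$ and $\min(4n^2,p)$ elements respectively.
\end{remark}

\begin{remark}\label{petridis}
So that nothing above depends on an outside source, we close with
Petridis's proof (\cite{Pet}) of Theorem \ref{PR}. Choose a non-empty
$W\subset X$ minimizing $\kappa=|W+Y|/|W|$, so that $\kappa\leq K$. Then
$$|W+Y+C|\leq\kappa|W+C|$$
for every finite set $C$. Indeed, this is trivial for empty $C$. Adjoin a
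new element $c$ to $C$, and let $W'=\{w\in W:w+c\in W+C\}$. The right
side increases by exactly $\kappa(|W|-|W'|)$. Since
$W'+Y+c\subset W+Y+C$, the left side increases by at most
$|W+Y|-|W'+Y|$, and this is at most $\kappa(|W|-|W'|)$ by minimality.

Taking $C=0Y,Y,2Y,\dots$ in turn gives $|W+sY|\leq\kappa^s|W|$. Now fix
for each $d\in sY-tY$ a representation $d=e-f$ with $e\in sY$ and
$f\in tY$. The map $(w,d)\mapsto(w+e,w+f)$ is an injection of
$W\times(sY-tY)$ into $(W+sY)\times(W+tY)$. Therefore
$|sY-tY|\leq\kappa^{s+t}|W|\leq K^{s+t}|X|$.
\end{remark}

\end{document}
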